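\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.4in]{geometry}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ntn}[dfn]{Notation}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{qst}[dfn]{Question}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\ko}{\mathrm{ko}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\BO}[1]{\mathrm{BO}\langle #1\rangle}
\newcommand{\BU}[1]{\mathrm{BU}\langle #1\rangle}
\newcommand{\MO}[1]{\mathrm{MO}\langle #1\rangle}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\ImJ}{\mathrm{Im}(J)}

\title{Pontryagin numbers of highly connected manifolds}
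\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Hattori--Stong theorem for closed, smooth, $(n-1)$-connected $m$-manifolds. For $n\ge 350$ and $m\le 3n-2\log_2 n-12$, the integrality theorems of Atiyah--Hirzebruch and Adams give all relations among Pontryagin numbers, up to a factor of $8$. For $m\le (k+1)(n-1)$ and $n$ large in terms of $k$, they give all relations at every prime greater than $k$. In the first range, we deduce that the least $2$-adic valuation of a signature is $n+O(\log n)$. The proof bounds the Adams filtration of an obstruction arising in a smash power of a Thom spectrum.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Pontryagin numbers of a closed, smooth, oriented manifold are integers, but not every list of integers occurs. Stong \cite{Stong} and Hattori \cite{Hattori} showed that $K$-theory accounts for all relations among the Chern numbers of stably complex manifolds, and Stong found the corresponding relations for oriented and spin manifolds. We study the same problem for manifolds of high connectivity.

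Fix $n\ge 8$ and a multiple $m$ of $4$ with $m\ge 2n$. Put $a=\lceil n/2\rceil$ and $h=m/2$. If $M$ is a closed, smooth, oriented, $(n-1)$-connected $m$-manifold, then for $i>0$ the class $\ch_i(TM\otimes\mathbb{C})\in H^{2i}(M;\Q)$ vanishes unless $i$ is even and $i\ge a$. The Pontryagin numbers of $M$ are therefore encoded by
\[q_I(M)=\langle \ch_{i_1}\cdots \ch_{i_r},[M]\rangle,\]
where $I=(i_1,\dots,i_r)$ runs over sequences of even integers $\ge a$ with sum $h$. We call $r$ the \emph{length} of $I$.

A \emph{system of numbers} is a family of rationals $q_I$, indexed by these sequences and invariant under permuting their entries. We regard it as a linear functional $q$ on power series in the $\ch_i$, supported in degree $m$. With $B_i$ the Bernoulli numbers, and with sums taken over even $i\ge a$, put
\[\Ah=\exp\Big(-\sum_i \frac{B_i}{2i}\ch_i\Big),\qquad \Psi_l=\sum_i l^i\,\ch_i,\qquad \mu(e)=\prod_p p^{\lfloor e/(p-1)\rfloor}.\]
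Let $\varepsilon=2$ if $m\equiv 4 \pmod 8$, and $\varepsilon=1$ otherwise.

\begin{dfn}
A system of numbers $q$ is \emph{admissible} if:
\begin{itemize}
\item[(K)] $q(\Ah\,\Psi_{l_1}\cdots\Psi_{l_r})\in\varepsilon\Z$ for all $r\ge0$ and all integers $l_1,\dots,l_r\ge1$;
\item[(H)] $\mu(i_1-a)\cdots\mu(i_r-a)\,q_I\in\Z$ for all $I$.
\end{itemize}
Let $\Lambda=\Lambda(n,m)$ be the group of admissible systems. Let $L=L(n,m)$ consist of the systems $q(M)$ of closed, smooth, oriented, $(n-1)$-connected $m$-manifolds.
\end{dfn}

Theorems of Atiyah--Hirzebruch and Adams show that $L\subseteq\Lambda$. The difficulty is to construct manifolds. Milnor and Kervaire \cite{MK} treated almost parallelizable manifolds, for which only the number of length one is nonzero. For $m=2n$, where there is at most one further number, $L$ was computed by Krannich and Reinhold \cite{KR}, building on work of Wall, Brumfiel and Stolz; see also \cite{Boundaries,BS}. We know of no description of $L$ for large $n$ when $m-2n$ is unbounded.

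Our first theorem covers the metastable range $m<3n$, apart from a logarithmic margin.

\begin{thm}\label{thm:meta}
Suppose $n\ge350$ and $m\le 3n-2\log_2n-12$. Then
\[8\,\Lambda(n,m)\subseteq L(n,m)\subseteq\Lambda(n,m).\]
\end{thm}

After inverting finitely many primes, we can allow any fixed ratio $m/n$.

\begin{thm}\label{thm:linear}
For each $k\ge2$ there is an $N_k$ with the following property. If $n\ge N_k$ and $m\le (k+1)(n-1)$, then the index of $L(n,m)$ in $\Lambda(n,m)$ has no prime factor greater than $k$.
\end{thm}

The signature of an almost parallelizable $m$-manifold is divisible by $2^{m/2+1}$. In the metastable range, the divisibility of signatures is governed by the connectivity instead.

\begin{cor}\label{cor:sign}
Under the hypotheses of Theorem~\ref{thm:meta}, let $v$ be the least $2$-adic valuation of the signature of a closed, smooth, $(n-1)$-connected $m$-manifold. Then
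\[n-2\log_2n-6\ \le\ v\ \le\ n+\log_2n+4.\]
\end{cor}

All three results follow from one statement in homotopy theory. Let $b=\tau_{\ge n}\ko$, with its classes $\ch_i\in H^{2i}(b;\Q)$. For $y\in\pi_m(b^{\otimes r})_{(p)}$ and $I$ of length $r$, put $y_I=\langle\ch_{i_1}\otimes\dots\otimes\ch_{i_r},y\rangle$. Call $y$ \emph{realizable} if some $q\in L_{(p)}$ vanishes in lengths greater than $r$ and satisfies
\[q_I=\sum_{\sigma\in\Sigma_r}y_{\sigma I}\qquad\text{for all $I$ of length $r$.}\]

\begin{thm}\label{thm:real}
Every class in $\pi_m(b^{\otimes r})_{(p)}$ is realizable in each of the following cases:
\begin{enumerate}
\item $r=2$, $p$ is any prime, $n\ge350$ and $m\le3n-2\log_2n-12$;
\item $2\le r\le k<p$, $n\ge N_k$ and $m\le(k+1)(n-1)$, for a suitable $N_k$ depending only on $k$.
\end{enumerate}
\end{thm}

\begin{rmk}
The final obstruction to realizability lies in $\pi_{m-1}\Ss$. We place it in the image of $J$ by comparing its Adams filtration with a vanishing line. This method is due to Stolz \cite{Stolz}. Burklund, Hahn and Senger \cite{Boundaries,Inertia} refined it by lifting Toda brackets so that the filtrations of their entries add, and we use that technique here.

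For odd $p$ in case (1), we quote their computation of the kernel of $\pi_*\Ss\to\pi_*\MO{n}$. At $p=2$ that computation reaches degree $\frac{12}{5}n-o(n)$, because an extended square costs about $m-2n$ in Adams filtration. Our obstruction is formed in a smash square, and the corresponding loss is bounded. This is what allows $m$ to approach $3n$.
\end{rmk}

We do not determine $L$ exactly at the prime $2$, and beyond the metastable range we say nothing about small primes.

\begin{qst}
What is the group $\Lambda/L$ in Theorem~\ref{thm:meta}? For fixed $k$, is the exponent of $\Lambda/L$ in Theorem~\ref{thm:linear} bounded independently of $n$?
\end{qst}

\subsection*{Conventions}
We write $\otimes$ for the smash product, $\BO{n}$ for $\tau_{\ge n}\mathrm{BO}$, and $\MO{n}$ for its Thom spectrum. The symbol $\ImJ$ always denotes the image of the classical homomorphism $\pi_*\mathrm{O}\to\pi_*\Ss$. We write $\Ext^{s,t}(Y)$ for the $E_2$-page of the mod $p$ Adams spectral sequence of $Y$, and $v_p$ for the $p$-adic valuation. In Sections \ref{sec:smash}--\ref{sec:lines}, all spectra are localized at a prime $p$.

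\section{The geometry of Pontryagin numbers}\label{sec:geom}

In this section we deduce Theorems \ref{thm:meta} and \ref{thm:linear} from Theorem~\ref{thm:real}. Since $m\ge2n$, surgery below the middle dimension shows that $L$ is the image of $\pi_m\MO{n}$. In particular, it is a subgroup of full rank in the space of all systems.

\begin{prop}
The group $L$ is a subgroup of finite index in $\Lambda$.
\end{prop}

\begin{proof}
An $(n-1)$-connected manifold $M$ is spin. Condition (K) is the Atiyah--Hirzebruch theorem \cite{AH} for the real virtual bundle $\bigotimes_j\psi^{l_j}(TM-m)$.

The bundle $TM\otimes\mathbb C$ lifts stably to $\BU{2a}$. There, $\mu(e)\ch_{a+e}$ is the image of an integral class \cite{AdamsChern}, which gives (H). Finally, (H) bounds the denominators of the $q_I$, so $\Lambda$ is finitely generated.
\end{proof}

\begin{prop}[Milnor--Kervaire]\label{prop:MK}
An admissible system that vanishes in lengths greater than one lies in $L$.
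\end{prop}

\begin{proof}
By (K) we have $q_{(h)}=q(\Ah\Psi_1)=\varepsilon t$ with $t\in\Z$, and $q(\Ah)=-\varepsilon tB_h/m\in\varepsilon\Z$. So the denominator of $B_h/m$ divides $t$. This denominator is the order of $\ImJ$ in degree $m-1$ \cite{AdamsJ,Quillen}.

A generator of $\pi_m\mathrm{BO}$ has $\ch_h=\pm\varepsilon$. Its $t$-fold multiple is killed by $J$, and hence pulls back to the stable tangent bundle of an almost parallelizable manifold along a map of degree one \cite{MK}. This manifold defines a class in $\pi_m\MO{n}$ with numbers $\pm q$.
\end{proof}

We need one algebraic fact, which is proved in Section~\ref{sec:ku}. For $r=2$ it is due to Adams \cite[Part III, \S17]{AdamsBlue}. Write $\pi_*(\ku^{\otimes r})\otimes\Q=\Q[u_1,\dots,u_r]$, where the $u_j$ are the Bott classes.

\begin{lem}\label{lem:lattice}
A homogeneous polynomial $f=\sum f_{e_1\dots e_r}u_1^{e_1}\cdots u_r^{e_r}$ comes from $\pi_*(\ku^{\otimes r})_{(p)}$ provided that:
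\begin{enumerate}
\item $f(l_1,\dots,l_r)\in\Z_{(p)}$ for all positive integers $l_j$ prime to $p$;
\item $\mu(e_1)\cdots\mu(e_r)f_{e_1\dots e_r}\in\Z_{(p)}$ for all $e_1,\dots,e_r$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorems \ref{thm:meta} and \ref{thm:linear}, assuming Theorem~\ref{thm:real}]
It suffices to work at one prime $p$. Suppose $q\in\Lambda_{(p)}$ vanishes in lengths greater than $r$, where $r\ge2$. Put
\[f=\sum_{I\text{ of length }r}q_I\,u_1^{i_1-a}\cdots u_r^{i_r-a}.\]
Then $(l_1\cdots l_r)^af(l_1,\dots,l_r)=q(\Ah\,\Psi_{l_1}\cdots\Psi_{l_r})$. Conditions (K) and (H) therefore give the two hypotheses of Lemma~\ref{lem:lattice}, and $f$ comes from $\pi_m((\Sigma^{2a}\ku)^{\otimes r})_{(p)}$.

Realification $\Sigma^{2a}\ku\to b$ multiplies $\ch_i$ by $2$ for even $i$. Applying it to each factor produces a class $y$ with $y_I=2^rq_I$. If $y$ is realizable, then $2^rr!\,q$ is congruent modulo $L_{(p)}$ to an element of $\Lambda_{(p)}$ that vanishes in lengths greater than $r-1$.

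If $m<(k+1)n$, all lengths are at most $k$. For $p>k\ge2$ the numbers $2^rr!$ are units. Downward induction on $r$, ending with Proposition~\ref{prop:MK}, then gives $\Lambda_{(p)}=L_{(p)}$. For $p=k=2$ there is a single step, and it gives $8\Lambda_{(2)}\subseteq L_{(2)}$.
\end{proof}

\section{The smash power approach to realization}\label{sec:smash}

The proof of Theorem~\ref{thm:real} has three steps.
\begin{enumerate}
\item In this section we reduce it to a lifting problem, whose last obstruction lies in $\pi_{m-1}\Ss/\ImJ$.
\item Using the background in Section~\ref{sec:background}, we show in Section~\ref{sec:filtration} that the earlier obstructions vanish, and that the last can be given large Adams filtration.
\item In Section~\ref{sec:lines} we compare this filtration with known vanishing lines.
\end{enumerate}

\begin{ntn}
Let $o=\Sigma^{-1}b$ and $O=\Omega^\infty o=\Omega\BO{n}$. Let $O'$ be an $m$-skeleton of $O$, and put $A=\Sigma^\infty O'$. Let $C$ be the Thom spectrum of $\Sigma O'\to\BO{n}$. It is the cofiber of the stable $J$ map $J\colon A\to\Ss$. The counit $\Sigma^\infty O\to o$ gives a map $C/\Ss=\Sigma A\to b$.
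\end{ntn}

\begin{lem}\label{lem:close}
Let $r\ge2$. Suppose that $y\in\pi_m(b^{\otimes r})$ lifts along
\[C^{\otimes r}/\Ss\longrightarrow(\Sigma A)^{\otimes r}\longrightarrow b^{\otimes r}\]
to a class $\hat y$ whose boundary $\partial\hat y\in\pi_{m-1}\Ss$ lies in $\ImJ$. Then $y$ is realizable.
\end{lem}

\begin{proof}
The Whitney sum map $(\Sigma O')^{r}\to\BO{n}$ induces a unital map $C^{\otimes r}\to\MO{n}$. Let $z\in\pi_m(\MO{n}/\Ss)$ be the image of $\hat y$.

The class $\ch_i$ pulls back to the sum of the $r$ classes $\ch_i$ on the factors $\Sigma O'$, and cup products vanish on a suspension. So the characteristic numbers of $z$ vanish in lengths greater than $r$. In length $r$ they equal $\sum_\sigma y_{\sigma I}$, up to a sign independent of $I$.

A class in $\pi_m\BO{n}$ determines a class in $\pi_m(\MO{n}/\Ss)$. Its boundary is its image under $J$, and its numbers vanish in lengths greater than one. Subtracting a suitable such class from $z$ makes the boundary zero. The difference lifts to $\pi_m\MO{n}$.
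\end{proof}

\begin{ntn}\label{ntn:filt}
Filter $C$ by $\Ss\subset C$, and give $C^{\otimes r}$ the product filtration
\[\Ss=F_0\to F_1\to\dots\to F_r=C^{\otimes r}.\]
The layer $F_j/F_{j-1}$ is a sum of $\binom rj$ copies of $(\Sigma A)^{\otimes j}$.
\end{ntn}

To lift a class from $\pi_m(F_r/F_{r-1})$ to $\pi_m(F_r/F_0)$, we meet obstructions in $\pi_{m-1}(F_j/F_{j-1})$ for $j=r-1,\dots,1$. The map $J$ is rationally null, so the filtration splits rationally. All of these obstructions are therefore torsion.

\section{Background on Adams towers}\label{sec:background}

Let $T$ be the fiber of $\Ss\to H\F_p$, and put $T_s=T^{\otimes s}$. The spectra $Y\otimes T_s$ form the canonical Adams tower of $Y$.

\begin{lem}\label{lem:minimal}
Let $Y$ be bounded below and of finite type, with minimal Adams tower $Y^{\langle t\rangle}$. For $t\ge1$, the map $i\colon Y\otimes T_t\to Y\otimes T_{t-1}$ factors through $Y^{\langle t\rangle}$. In particular, it is zero on $\pi_j$ if $\Ext^{s,s+j}(Y)=0$ for all $s\ge t$.
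\end{lem}

\begin{proof}
Choose maps of Adams towers over $Y$ in both directions. Let $\phi_t$ be the resulting endomorphism of $Y\otimes T_t$. We claim that $i\phi_t=i$.

This is clear for $t=1$. If it holds for $t-1$, then $\phi_{t-1}-1$ factors through the fiber of $i$, which is an $H\F_p$-module. Any map to an $H\F_p$-module is killed by precomposition with $i$. Hence $i(\phi_t-1)=(\phi_{t-1}-1)i=0$.

The last assertion holds because $\Ext^{s,s+j}(Y^{\langle t\rangle})=\Ext^{s+t,s+t+j}(Y)$.
\end{proof}

\subsection{Smash powers of $\ku$}\label{sec:ku}

Let $\mathcal K$ be the class of retracts of bounded below, finite type sums of suspensions of $H\F_p$ and of the spectra $\ku\otimes T_s$, $s\ge0$.

The spectrum $\ku\otimes\ku$ splits as a sum of suspensions of $H\F_p$ and of Adams covers of the connective Adams summand; see \cite[Part III, \S17]{AdamsBlue} and \cite{Mahowald,Kane,Lellmann}. Hence $\ku\otimes\ku\in\mathcal K$, and $\mathcal K$ is closed under smash products.

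\begin{lem}\label{lem:K}
Let $Y\in\mathcal K$.
\begin{enumerate}
\item For $t\ge1$, the map $\pi_*(Y\otimes T_t)\to\pi_*(Y\otimes T_{t-1})$ kills torsion.
\item A class in $\pi_*Y\otimes\Q$ comes from $\pi_*Y$ if its Hurewicz images come from $\KU_*Y$ and from $H_*(Y;\Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Both properties pass to sums, suspensions and retracts, and both are trivial for $H\F_p$. So let $Y=\ku\otimes T_s$. The minimal Adams covers of $\ku$ have torsion-free homotopy, so (1) follows from Lemma~\ref{lem:minimal}.

For (2), identify $\pi_{2e}Y\otimes\Q$ with $\Q u^e$. Since $\KU\otimes T\simeq\KU$, the classes that are integral in $K$-theory are the $\Z_{(p)}$-multiples of $u^e$. Modulo torsion, $H_{2e}(\ku;\Z)$ is generated by $u^e/\mu(e)$ \cite[Part III, \S16]{AdamsBlue}, so $H_{2e}(Y;\Z)$ is generated by $p^su^e/\mu(e)$. The intersection of these two subgroups is generated by
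\[p^{\max(0,\,s-\lfloor e/(p-1)\rfloor)}u^e.\]
This class has Adams filtration at least $s$ in $\pi_*\ku$, so it comes from $\pi_{2e}Y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lattice}]
The group $\KU_0\ku$ consists of the polynomials in $\Q[w]$ that are $p$-integral at all positive integers prime to $p$. It is free over $\Z_{(p)}$, and $\KU_1\ku=0$; see \cite[Part III, \S17]{AdamsBlue}. By the K\"unneth theorem, $\KU_0(\ku^{\otimes r})$ consists of the polynomials in $r$ variables with the same property.

So condition (1) says that $f$ is integral in $K$-theory. Condition (2) says that it is integral in homology. Now apply Lemma~\ref{lem:K}(2).
\end{proof}

\subsection{The Goodwillie tower of $\Sigma^\infty O$}

The Goodwillie tower gives maps $\Sigma^\infty O\to P_k$ with $(k+1)(n-1)$-connective fiber. Here $P_1=o$, and the fiber of $P_j\to P_{j-1}$ is $D_jo=(o^{\otimes j})_{h\Sigma_j}$. For $p>k$ the relevant Tate spectra vanish, and $P_k\simeq\bigoplus_{j\le k}D_jo$. See \cite{Kuhn} for these facts.

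\begin{lem}\label{lem:goodwillie}
Suppose $k\ge2$ and $m\le(k+1)(n-1)$.
\begin{enumerate}
\item The map $(\Sigma A)^{\otimes j}\otimes T_t\to(\Sigma P_k)^{\otimes j}\otimes T_t$ is an isomorphism on $\pi_i$ for $i\le m$.
\item Let $p>k$ and $j\ge1$. Then $(\Sigma P_k)^{\otimes j}$ is a retract of a finite sum of positive suspensions of smash powers of $\ku$, and so lies in $\mathcal K$.
\item The map $\pi_m((\Sigma A)^{\otimes r})\to\pi_m(b^{\otimes r})$ is onto if $p>k$, or if $r=k=2$.
\end{enumerate}
\end{lem}

\begin{proof}
The fiber of $\Sigma A\to\Sigma P_k$ is $(m+1)$-connective, which gives (1). For odd $p$, the spectrum $b$ is a retract of $\Sigma^{2a}\ku$. For $j<p$, the spectrum $D_jo$ is a retract of $o^{\otimes j}$. Together with the splitting of $P_k$, these facts give (2) and the first case of (3). In the second case, the fiber of $(\Sigma P_2)^{\otimes2}\to b^{\otimes2}$ is $(3n-1)$-connective.
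\end{proof}

\subsection{The Adams filtration of $J$}

The next lemma is a form of an estimate used in \cite{Stolz} and \cite[\S10]{Boundaries}. We include the proof because we need larger skeleta. It requires only $n\le m$.

\begin{lem}\label{lem:J}
The map $J\colon A\to\Ss$ lifts to $T_s$ for an integer $s\ge1$ with
\[s\ge\begin{cases}\dfrac n2-\log_2(m+1)&\text{if }p=2,\\[2mm] \dfrac{n}{2p-2}-\log_p(m+1)-2&\text{if $p$ is odd.}\end{cases}\]
\end{lem}

\begin{proof}
For $n'\le n$, the suspension of $J$ factors as
\[\Sigma A\to\MO{n}/\Ss\to\MO{n'}/\Ss\to\Sigma\Ss.\]
The last map is zero on mod $p$ homology, and $\Sigma A$ has dimension at most $m+1$. Suppose that $\BO{n}\to\BO{n'}$ is a composite of $c$ maps, each zero on reduced mod $p$ homology through degree $m+1$. Using the Thom isomorphism and passing to minimal $(m+1)$-skeleta, we see that $J$ has Adams filtration at least $c+1$.

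Let $p=2$, and let $n_1<n_2<\cdots$ be the positive integers congruent to $0,1,2$ or $4$ modulo $8$. By Stong \cite{StongBO}, the cohomology of $\BO{n_j}$ below degree $2^j$ is generated by its bottom class as an algebra over the Steenrod algebra. So $\BO{n_{j+1}}\to\BO{n_j}$ is zero on reduced homology in that range. At least $n/2-1$ of the $n_j$ are less than $n$. We discard those with $j\le\log_2(m+1)$, and the bound follows.

Let $p$ be odd. By Singer \cite{Singer}, the cohomology of $\BU{2j}$ below degree $2p^{\lfloor(j-1)/(p-1)\rfloor}$ is generated, in the same sense, by classes of degree less than $2j+2p-2$. So $\BU{2j+2p-2}\to\BU{2j}$ is zero on reduced homology in that range. The same holds for the covers of $\mathrm{BO}$, which are natural retracts. Take $j=a-(p-1)t$ for
\[1\le t\le\lfloor(a-1)/(p-1)\rfloor-\log_p(m+1).\qedhere\]
\end{proof}

\section{Bounding the Adams filtration of the obstruction}\label{sec:filtration}

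In this section we prove the following two propositions.

\begin{prop}\label{prop:odd}
Suppose $2\le r\le k<p$ and $m\le(k+1)(n-1)$. Suppose that $J$ lifts to $T_s$ with $s\ge r-1$. Then every $y\in\pi_m(b^{\otimes r})$ has a lift $\hat y\in\pi_m(C^{\otimes r}/\Ss)$ such that $\partial\hat y$ has Adams filtration at least $r(s-r+1)$.
\end{prop}

\begin{prop}\label{prop:two}
Suppose $p=2$ and $m\le3n-3$. Suppose that $J$ lifts to $T_s$ with $2s\ge m-2n+8$. Then every $y\in\pi_m(b^{\otimes2})$ has a lift $\hat y\in\pi_m(C^{\otimes2}/\Ss)$ such that $\partial\hat y$ has Adams filtration at least $2s-8$.
\end{prop}

The second proposition uses the following lemma, which we prove at the end of the section.

\begin{lem}\label{lem:two}
Under the hypotheses of Proposition~\ref{prop:two}, the map
\[\pi_{m-1}(\Sigma A\otimes T_s)\to\pi_{m-1}(\Sigma A\otimes T_{s-4})\]
kills torsion.
\end{lem}

\begin{proof}[Proof of Propositions \ref{prop:odd} and \ref{prop:two}]
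Put $c=1$ in the first case. Put $c=4$ and $r=2$ in the second. Fix a lift $A\to T_s$ of $J$. For $0\le t\le s$, let $C_t$ be the cofiber of $A\to T_s\to T_t$. This gives a tower
\[C_s\to C_{s-1}\to\dots\to C_0=C.\]
Filter $C_t^{\otimes r}$ by spectra $F_j(t)$ as in Notation~\ref{ntn:filt}. Then $F_0(t)=T_{rt}$, and the layer $F_j(t)/F_{j-1}(t)$ is a sum of copies of
\[(\Sigma A)^{\otimes j}\otimes T_t^{\otimes(r-j)}.\]
The maps in the tower preserve these filtrations and are the identity on the top layer. The map $A\to T_t$ is rationally null, since $T_t\otimes\Q=H\Q$ and $A$ is $1$-connective. Hence all boundary maps between layers are rationally zero.

By Lemma~\ref{lem:goodwillie}(3), $y$ lifts to $\pi_m(F_r(s)/F_{r-1}(s))$. Suppose that it has been lifted to $\pi_m(F_r(t)/F_j(t))$, where $1\le j\le r-1$ and $t=s-(r-1-j)c$. Note that $t\ge c$. The obstruction to lifting one step further is a torsion class in $\pi_{m-1}(F_j(t)/F_{j-1}(t))$.

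Now pass from $t$ to $t-c$. On each summand of this layer, the induced map applies $T\to\Ss$ to $(r-j)c\ge c$ of the smash factors. It therefore kills the obstruction. For odd $p$ this follows from Lemma~\ref{lem:goodwillie}(1),(2) and Lemma~\ref{lem:K}(1). For $p=2$ we have $j=1$ and $t=s$, and it follows from Lemma~\ref{lem:two}. So $y$ lifts to $\pi_m(F_r(t-c)/F_{j-1}(t-c))$.

After $r-1$ steps we have a lift to $\pi_m(C_t^{\otimes r}/T_{rt})$ with $t=s-(r-1)c$. Let $\hat y$ be its image in $\pi_m(C^{\otimes r}/\Ss)$. Then $\partial\hat y$ comes from $\pi_{m-1}T_{rt}$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
By Lemma~\ref{lem:goodwillie}(1), we may replace $\Sigma A$ by $\Sigma P_2$. Put $Y=\Sigma D_2o$. This spectrum is $(2n-1)$-connective, and there is a rationally split cofiber sequence
\[Y\to\Sigma P_2\to b.\]
Let $x\in\pi_{m-1}(\Sigma P_2\otimes T_s)$ be torsion. We push it down the tower in three stages.

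First, the Adams spectral sequence of a connective cover of $\ko$ collapses. So $\Ext(b)$ vanishes in the stem $m-1\equiv3\pmod4$. By Lemma~\ref{lem:minimal}, $x$ maps to zero in $b\otimes T_{s-1}$. Its image in $\Sigma P_2\otimes T_{s-1}$ therefore lifts to a class $x'\in\pi_{m-1}(Y\otimes T_{s-1})$. This class is torsion, by the rational splitting.

Second, the torsion in $H_*(Y;\Z)$ is killed by $4$ \cite[proof of Lemma 5.7]{Inertia}. The $H\Z$-module $H\Z\otimes T$ is the sum of $H\Z$ and positive suspensions of $H\F_2$. Its map to $H\Z$ is twice the projection. Hence the map
\[H_*(Y\otimes T_{s-1};\Z)\to H_*(Y\otimes T_{s-3};\Z)\]
is four times a homomorphism, and the torsion in its target is killed by $4$. So it kills the Hurewicz image of $x'$. Let $W$ be the fiber of $\Ss\to H\Z$. The image of $x'$ then lifts to a class $x''\in\pi_{m-1}(Y\otimes W\otimes T_{s-3})$.

Third, $Y\otimes W$ is $2n$-connective. Its mod $2$ cohomology is free over the exterior algebra on $\mathrm{Sq}^1$, because that of $W$ is. Adams' vanishing theorem \cite{AdamsPer} gives
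\[\Ext^{t,t+j}(Y\otimes W)=0\qquad\text{for } j-2n<2t-2.\]
Since $2s\ge m-2n+8$, this applies to $j=m-1$ and all $t\ge s-3$. By Lemma~\ref{lem:minimal}, $x''$ maps to zero in $Y\otimes W\otimes T_{s-4}$.
\end{proof}

\section{Comparison with vanishing lines}\label{sec:lines}

\begin{dfn}
Let $\Gamma_p(j)$ be the least nonnegative integer such that every nonzero class in $\pi_j\Ss$ of greater Adams filtration has nonzero image in $\pi_jL_{K(1)}\Ss$.
\end{dfn}

We use three bounds, which are collected in \cite[\S6]{Inertia}. They are due, respectively, to Davis--Mahowald \cite[Corollary 1.3]{DM}, Gonz\'alez \cite[Theorem 5.1]{Gonzalez}, and Burklund \cite[Theorem B.7]{Boundaries}:
\begin{align}
\Gamma_2(j)&\le\tfrac{3}{10}j+4+v_2(j+1)+v_2(j+2),\label{eq:DM}\\
\Gamma_p(j)&\le\frac{(2p-1)j}{(2p-2)(p^2-p-1)}+3+v_p(j+2)&&\text{for }p\ge5,\label{eq:G}\\
\Gamma_p(j)&\le\frac{(2p-1)j}{(2p-2)(2p^2-2)}+o(j)&&\text{for fixed }p.\label{eq:B}
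\end{align}

\begin{lem}\label{lem:imJ}
Suppose that $\beta\in\pi_{m-1}\Ss$ has Adams filtration at least $f$, where
\[\Gamma_p(m-1)<f\le\frac{n}{p-1}-\log_p(m+1)-2.\]
Then $\beta\in\ImJ$.
\end{lem}

\begin{proof}
Since $4\mid m$, the group $\ImJ$ maps onto $\pi_{m-1}L_{K(1)}\Ss$. Choose $\beta'\in\ImJ$ with the same image as $\beta$. Apply Lemma~\ref{lem:J} with $m$ in place of $n$. As $m\ge2n$, it shows that $\beta'$ has filtration at least $f$. So $\beta-\beta'$ is $K(1)$-locally trivial and has filtration greater than $\Gamma_p(m-1)$. It is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}(1)]
Let $p=2$, and take $s$ as in Lemma~\ref{lem:J}. Since $m+1\le3n$, we have
\[2s\ge n-2\log_2n-3.2\ge m-2n+8.\]
So Proposition~\ref{prop:two} gives a lift $\hat y$ for which $\partial\hat y$ has filtration at least
\[f=n-2\log_2n-11.2.\]
On the other hand, \eqref{eq:DM} and the bound on $m$ give
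\[\Gamma_2(m-1)\le0.3m+3.7+\log_2(3n)\le0.9n+0.4\log_2n+1.7.\]
This is less than $f$ whenever $0.1n>2.4\log_2n+12.9$, which holds for $n\ge350$. Lemmas \ref{lem:imJ} and \ref{lem:close} show that $y$ is realizable.

Let $p$ be odd. Proposition~\ref{prop:odd} with $r=k=2$ and $s=1$ gives a lift $\hat y$. The class $\partial\hat y$ dies in $C^{\otimes2}$, and hence in $\MO{n}$. For $n>232$ and $-1\le d\le n-4$, the odd-primary kernel of $\pi_{2n+d}\Ss\to\pi_{2n+d}\MO{n}$ is $\ImJ$ \cite[Theorem 3.2 and Remark 3.3]{Inertia}. Take $d=m-1-2n$ and apply Lemma~\ref{lem:close}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}(2)]
Suppose first that $m-1<2p^2-2p-2$. The spectrum $\ku$ has only even cells below dimension $2p^2-1$. So its smash powers have torsion-free homotopy through degree $m-1$. By Lemma~\ref{lem:goodwillie}, the torsion obstructions described after Notation~\ref{ntn:filt} vanish, and $\hat y$ exists. The $p$-primary cokernel of $J$ begins in degree $2p^2-2p-2$, so $\partial\hat y\in\ImJ$.

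For the remaining primes we have $p\le\sqrt{(k+1)n}$, and so
\begin{equation}\label{eq:sqrt}
\frac{n}{p-1}\ge\sqrt{\frac{n}{k+1}}.
\end{equation}
For large $n$, Lemma~\ref{lem:J} thus allows us to take $s\ge k$. Proposition~\ref{prop:odd} then gives a lift for which $\partial\hat y$ has filtration at least $2(s-k)$, and hence at least
\[f=\frac{n}{p-1}-2\log_p(m+1)-4-2k.\]

If $p\ge k+2$, then $p\ge5$, and \eqref{eq:G} gives
\[\Gamma_p(m-1)\le\theta_p\,\frac{n}{p-1}+3+\log_p(m+1),\qquad\theta_p=\frac{(k+1)(2p-1)}{2(p^2-p-1)}.\]
The number $\theta_p$ decreases with $p$, so
\[\theta_p\le\frac{2k^2+5k+3}{2k^2+6k+2}<1.\]
By \eqref{eq:sqrt}, we have $f>\Gamma_p(m-1)$ once $n$ exceeds a bound depending only on $k$.

This leaves at most the prime $p=k+1$. Here $m\le pn$, and \eqref{eq:B} gives
\[\Gamma_p(m-1)\le\frac{n}{2(p-1)}+o(n).\]
Again this is less than $f$ for large $n$. Lemmas \ref{lem:imJ} and \ref{lem:close} complete the proof.
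\end{proof}

\section{Divisibility of the signature}

\begin{proof}[Proof of Corollary~\ref{cor:sign}]
The Hirzebruch class is $\exp\big(\sum_i2^i(2^i-2)\frac{B_i}{2i}\ch_i\big)$. Only lengths one and two occur. Eliminating $q_{(h)}$ between the signature and the $\Ah$-genus gives
\begin{equation}\label{eq:sign}
\mathrm{sign}(M)=2^h\Big(\sum_{i+j=h}t_it_j\,q_{(i,j)}-(2^h-2)\Ah(M)\Big),\qquad t_i=(2^i-1)\frac{B_i}{2i}.
\end{equation}
Put $D=h-2a$. The von Staudt--Clausen theorem gives $v_2(t_i)=-2-v_2(i)$, and (H) gives $v_2(q_{(i,j)})\ge-D$. Hence
\[v_2(\mathrm{sign}(M))\ge2a-4-2\log_2h\ge n-2\log_2n-6.\]

We turn to the upper bound. Proposition~\ref{prop:MK} provides a manifold with no numbers of length two and with $v_2(\Ah)\le1$. Its signature has valuation at most $h+2$, which suffices if $D<8$.

Assume $D\ge8$, and put $e=\lfloor D/4\rfloor$. Choose consecutive even integers $i_0<\dots<i_e$ in $[a,h-a]$, and set
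\[x_s=5^{i_s},\qquad c_s=\frac{5^h-x_s}{\prod_{r\ne s}(x_s-x_r)},\qquad f=\sum_{s=0}^ec_s\,u_1^{i_s-a}u_2^{h-i_s-a}.\]
For a function $\phi$, the sum $\sum_sc_s\phi(x_s)$ is the divided difference of $(5^h-x)\phi(x)$ at $x_0,\dots,x_e$. At these points, divided differences of elements of $\Z_2[[x-1]]$ lie in $\Z_2$.

Every $2$-adic unit has the form $\pm5^\lambda$ with $\lambda\in\Z_2$. Taking $\phi(x)=x^\lambda$ shows that $f$ is $2$-integral at pairs of odd integers. Also $v_2(x_s-x_r)=3+v_2(s-r)$, so
\[v_2(c_s)\ge-3e-v_2(e!)\ge-D.\]
Thus Lemma~\ref{lem:lattice} applies to $f$ at $p=2$. After realification, Theorem~\ref{thm:real}(1) gives a manifold $M$ for which the sum in \eqref{eq:sign} is an odd multiple of $8\sum_sc_st_{i_s}t_{h-i_s}$.

To estimate this quantity we use the $2$-adic zeta function \cite[Theorem 7.10]{Washington}. There is a series $G\in\Z_2[[x-1]]$ such that
\[Z(i):=(1-2^{i-1})\frac{B_i}{i}=\frac{G(5^i)}{5^i-1}\qquad\text{for even }i>0.\]
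By von Staudt--Clausen, $v_2(G(5^i))=1$. Since $5^i\equiv1\pmod 8$, also $v_2(G(1))=1$. Put $\Phi(x)=xG(x)G(5^h/x)\in\Z_2[[x-1]]$, so that $v_2(\Phi(1))=2$. The sum $S=\sum_sc_sZ(i_s)Z(h-i_s)$ is the divided difference of $\Phi(x)/(x-1)$. Hence
\[S\equiv\frac{(-1)^e\,\Phi(1)}{\prod_s(x_s-1)}\pmod{\Z_2}.\]
The denominator has valuation
\[w\ge3(e+1)+v_2((e+1)!)\ge\max(9,\,D-\log_2n),\]
so $v_2(S)=2-w$.

Finally, $-2t_i/Z(i)\equiv1\pmod{2^{a-1}}$ for $i\ge a$. So $4\sum_sc_st_{i_s}t_{h-i_s}-S$ has valuation at least $a-3-D-2\log_2h$. For $n\ge350$ this exceeds $2-w$. The sum in \eqref{eq:sign} therefore has valuation $3-w<0$, and
\[v_2(\mathrm{sign}(M))=h+3-w\le2a+3+\log_2n\le n+\log_2n+4.\qedhere\]
\end{proof}

\end{document}
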